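\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\ra}{\rightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}

\title{The Rationality Problem for Elliptic Normal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
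Genus one curves of degree $n \leq 5$ have classical descriptions by freely varying
parameters. We show that the variety of elliptic normal curves of degree $n$ is rational
over $\Q$ for $6 \leq n \leq 10$ and for $n = 12, 14, 15, 18, 21, 24, 30, 42$. We also
solve, in every degree, the same problem for curves with a prescribed Jacobian having
large Galois image: that variety is rational for $n = 3$ and $n = 6$, and is not even
stably rational for any other $n$. The main tools are theta groups and skew-symmetric
resolutions of curves in $\PP^4$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $k$ be a field of characteristic zero and $n \geq 3$ an integer. An
\textbf{elliptic normal curve} of degree $n$ is a smooth genus one curve
$C \subset \PP^{n-1}$ embedded by a complete linear system. It need not have a rational
point: the curves admitting such an embedding are exactly those of index dividing $n$.
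Elliptic normal curves are parameterized by an open subscheme $H_n$ of the Hilbert scheme,
which is a smooth variety of dimension $n^2$. For an elliptic curve $E/k$, let $H_n(E)$ be
the variety of pairs consisting of a curve $C \in H_n$ and an isomorphism
$\Jac C \cong E$.

Both varieties are unirational, since one can embed a Weierstrass cubic by $|nO|$ and change
coordinates. But this produces only trivial torsors. To describe the general torsor by
free parameters one must ask whether $H_n$ and $H_n(E)$ are rational. This is the
\textbf{rationality problem} for elliptic normal curves. The closest earlier results known
to me are the following.

\medskip\noindent
(Classical; [Buchsbaum-Eisenbud], [Fisher1]) For $n = 3, 4, 5$, the curves in $H_n$ are
defined respectively by a cubic form, by two quadrics, and by the Pfaffians of a
$5 \times 5$ skew-symmetric matrix of linear forms. So $H_n$ is stably rational for
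$n \leq 5$.

\medskip\noindent
([Belorousski]) The moduli space $M_{1,n}$ of genus one curves with $n$ \emph{ordered}
points is rational for $n \leq 10$. It is not unirational for $n \geq 11$. The variety
$H_n$ is stably birational to the quotient $M_{1,n}/S_n$.

\medskip\noindent
([Hartshorne], [Ellingsrud-Str\o mme]) Genus one curves of degree $n$ in $\PP^3$ are zero
loci of sections of twists of rank two bundles with $c_1 = 0$ and $c_2 = n-4$. The moduli
of these bundles have been described for $c_2 = 2, 3$, which offers another approach to
stable rationality in degrees $6$ and $7$.

\medskip\noindent
([AAS]) Over a number field, $H_n$ satisfies weak approximation for every $n$. The proof
applies the fibration method to the family of homogeneous spaces $H_n(E)$, and does not
decide rationality.

\medskip
We give a positive answer for $H_n$ in thirteen degrees beyond the classical range, and a
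complete answer for $H_n(E)$ when $E$ has large Galois image.

\begin{thm}\label{main}
The variety $H_n$ is rational over $\Q$ if $n \geq 6$ divides $18$, $24$, $30$ or $42$,
that is, if
\[ n \in \{6,\ 7,\ 8,\ 9,\ 10,\ 12,\ 14,\ 15,\ 18,\ 21,\ 24,\ 30,\ 42\}. \]
\end{thm}

\begin{cor}\label{generic}
Let $n$ be as in Theorem \ref{main}. \\
a) The variety $(M_{1,n}/S_n) \times \A^{n(n-1)}$ is rational over $\Q$. \\
b) There are an open subset $U \subset \A^{n^2}_{\Q}$, a family of genus one curves
$\mathcal C \ra U$ and a finite set $J \subset \overline{\Q}$ with the following property.
For every field $k$ of characteristic zero, every genus one curve over $k$ of index
dividing $n$ and with $j$-invariant outside $J$ is isomorphic to $\mathcal C_u$ for some
$u \in U(k)$.
\end{cor}

\begin{thm}\label{fixed}
Let $E/k$ be an elliptic curve and $n \geq 3$. \\
a) If $n = 3$ or $n = 6$, then $H_n(E)$ is rational over $k$. \\
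b) If $n \neq 3, 6$ and the image of Galois in $\operatorname{Aut} E[n]$ contains
$SL_2(\Z/n\Z)$, then $H_n(E)$ is not stably rational over $k$.
\end{thm}

\noindent
Remark: 1) The hypothesis of Theorem \ref{fixed}b) holds for the generic elliptic curve.
So for $n > 6$ the parameterizations of Theorem \ref{main} cannot be constructed one
Jacobian at a time.

2) We do not settle the rationality problem for $H_n$ in all degrees. The first degree
above $5$ about which we prove nothing is $11$.

\medskip
In Section 2 we write our varieties as quotients by $E[n]$ and compare such quotients
using theta groups. In Section 3 we show that a factor $2$, $3$ or $6$ of the degree can be
removed when it is prime to its cofactor. This reduction is modelled on the one for matrix
invariants in [Katsylo] and [Schofield]; models of coprime degrees were combined, for the
purposes of descent, in [Fisher2].Section 4 treats degrees $7$, $8$ and $9$ by projecting to $\PP^4$. The structure theory
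there is that of [Buchsbaum-Eisenbud] and [Walter]. Parameterizing varieties by first
choosing their deficiency modules is an idea of [Chang-Ran], used for Pfaffian varieties in
[Tonoli] and [Kapustka-Kapustka]. What must be shown is that in our case the general
module occurs.

Theorem \ref{main} and Corollary \ref{generic} are proved in Section 5, and Theorem
\ref{fixed} in Section 6. Section 7 discusses the limits of the method.

\medskip\noindent
Notation and conventions: All fields have characteristic zero. We write $X \sim Y$ if $X$
and $Y$ are birational over the ground field, and $\PP(V)$ for the variety of lines in a
vector space $V$. A \emph{permutation lattice} for a group is a free $\Z$-module of finite
rank with a basis permuted by the group. We shall often use that a dominant morphism of
geometrically integral varieties which is injective on geometric points is birational.

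\section{Genus one curves and theta groups}

\subsection{Projections}
Suppose that $4 \leq r \leq n$ or that $r = n = 3$. Let $H_{n,r}$ be the Hilbert scheme of
smooth, geometrically connected, nondegenerate curves of genus one and degree $n$ in
$\PP^{r-1}$. Thus $H_n = H_{n,n}$. The normal bundle of such a curve is a quotient of
$\OO_C(1)^r$, so has $h^1 = 0$ and $h^0 = rn$. Hence $H_{n,r}$ is smooth of dimension $rn$.
It is geometrically irreducible, being dominated by the space of Weierstrass curves
equipped with $r$ sections of $\OO(nO)$.

\begin{lemma}\label{proj}
If $4 \leq r \leq n$, then $H_n \sim H_{n,r} \times \A^{n(n-r)}$.
\end{lemma}

\begin{proof}
Forgetting the last $n-r$ coordinates is a dominant rational map from $H_n$ to $H_{n,r}$.
Its fiber over the generic curve $C$ is an open subset of $H^0(C,\OO(1))^{n-r}$.
\end{proof}

\subsection{Fixing the Jacobian}
For an elliptic curve $E/k$, let $H_{n,r}(E)$ be the variety of curves $C \in H_{n,r}$
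equipped with an isomorphism $\Jac C \cong E$. Put $V_n = H^0(E,\OO(nO))$. Translations give
an action of the finite group scheme $E[n]$ on $\PP(V_n^r)$, and for all $n, r \geq 1$ we set
\[ X_{n,r}(E) = \PP(V_n^r)/E[n]. \]

\begin{lemma}\label{fiber}
a) We have $H_{n,r}(E) \sim X_{n,r}(E)$. Moreover $H_n(E)$ is the quotient by a free action
of $E[n]$ of the open subset $PGL_n \subset \PP(V_n^n)$ of bases of $V_n$. \\
b) Let $\mathbf E$ be the curve $y^2 = x^3 + ax + b$ over the rational function field
$\Q(a,b)$. The function field of $X_{n,r}(\mathbf E)$ is isomorphic to the function field
of the $\Q$-variety $H_{n,r} \times \A^1$.
\end{lemma}

\begin{proof}
a) A general $r$-tuple in $V_n$ (any basis, if $r = n$) embeds $E$ in $\PP^{r-1}$ and
identifies $E$ with the Jacobian of the image. Conversely, over $\overline k$, the tuples up
to scalars which give a prescribed point $C$ of $H_{n,r}(E)$ correspond to the points
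$P \in C$ with $\OO(nP) \cong \OO_C(1)$. These points form a single free $E[n]$-orbit.

b) The pairs $(C,\omega)$, with $C \in H_{n,r}$ and $\omega$ a nonzero regular differential,
form a $\Gm$-torsor over $H_{n,r}$, which is birational to $H_{n,r} \times \A^1$. The pair
$(\Jac C,\omega)$ is isomorphic, in exactly one way, to exactly one pair
$(y^2 = x^3+ax+b,\ dx/y)$. This defines a morphism from the torsor to the $(a,b)$-plane
whose generic fiber is $H_{n,r}(\mathbf E)$.
\end{proof}

\subsection{Comparing quotients}
Let $G$ be a finite $k$-group scheme. Isomorphism classes of central extensions of $G$ by
$\Gm$ form an abelian group under the Baer sum. An action of such an extension on a vector
space or a line bundle has \emph{weight one} if $\Gm$ acts by scalar multiplication. We say
that a $G$-variety $Y$ \textbf{carries} a class $\theta$ if the corresponding extension acts
with weight one on some line bundle on $Y$, compatibly with the action of $G$ on $Y$.

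The classes carried by $Y$ form a subgroup. If $V$ is a weight one representation of an
extension of class $\theta$, then $\PP(V)$ carries $\theta$, and $V^*$ is a weight one
representation of an extension of class $-\theta$. The next statement is a form of the
standard ``no-name lemma.''

\begin{lemma}\label{noname}
Let $G$ act faithfully on a geometrically integral projective variety $Y$ which carries
$\theta$. Let $V$ be a weight one representation of an extension of class $\theta$. Then
\[ (Y \times \PP(V))/G \sim (Y/G) \times \A^{\dim V - 1}. \]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a line bundle on $Y$ with a weight one action. Then $\Gm$ acts trivially
on $V \otimes \mathcal L^{-1}$, which is therefore a $G$-equivariant vector bundle. Over the
open set on which $G$ acts freely, it descends to the quotient. The projectivization of the
descended bundle is an open subset of $(Y \times \PP(V))/G$.
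\end{proof}

Let $\GG_n$ be the theta group of $\OO(nO)$ [Mumford, \S 23]. It is a central extension of
$E[n]$ by $\Gm$, it acts on $V_n$ with weight one, and its commutator pairing is
nondegenerate. In particular $E[n]$ acts faithfully on $\PP(V_n^r)$ and on $\PP(V_n^*)$.
(The connecting map $H^1(k,E[n]) \ra \operatorname{Br}(k)$ of this extension is the
period-index obstruction of [O'Neil].)

\begin{lemma}\label{primary}
Let $n = q_1 \cdots q_t$ with the $q_i$ pairwise coprime. Let $\theta$ be the class of
$\GG_n$, and let $\theta_i$ be the pullback of the class of $\GG_{q_i}$ under the projection
$E[n] \ra E[q_i]$. Then $\theta$ generates the same group as $\theta_1, \ldots, \theta_t$.
\end{lemma}

\begin{proof}
Taking the $(n/q_i)$th tensor power of $\OO(q_iO)$ defines a homomorphism
$\GG_{q_i} \ra \GG_n$ which covers the inclusion of $E[q_i]$ and is the $(n/q_i)$th power
map on $\Gm$. The images of these homomorphisms commute, because the commutator pairing is
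bimultiplicative and the $q_i$ are coprime. Hence $\theta = \sum_i (n/q_i)\theta_i$.

Also $q_i\theta_i = 0$, since $E[q_i]$ acts on $\OO(q_i^2O) \cong [q_i]^*\OO(O)$. The lemma
now follows from the Chinese remainder theorem.
\end{proof}

\section{Removing the primes $2$ and $3$}

\subsection{Two rational quotients}
We use some classical facts on the Hesse pencil, for which see [Artebani-Dolgachev].

\begin{lemma}\label{hesse}
For every elliptic curve $E/k$ and for $p = 2, 3$, the variety $\PP(V_p^*)/E[p]$ is
rational over $k$.
\end{lemma}

\begin{proof}
For $p = 2$ this is L\"uroth's theorem. Let $p = 3$, and view $E$ as a cubic in the plane
$\Pi = \PP(V_3^*)$. The cubics through the nine points of $E[3]$ form a pencil defined over
$k$. If $t$ is a parameter for this pencil, then $k(\Pi)$ is the function field of its
generic member $E_t$, which is an elliptic curve over $k(t)$ with origin $O$.

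Over $\overline k$ there are coordinates in which the pencil is spanned by $x^3+y^3+z^3$
and $xyz$, and in which $E[3]$ is generated by the cyclic permutation and by
$\operatorname{diag}(1,\zeta_3,\zeta_3^2)$. Thus $E[3]$ fixes $t$. Each nontrivial element
has only three fixed points in $\Pi$, none of which is a base point. So $E[3]$ acts freely
on $E_t$, hence by translations, hence as $E_t[3]$. Therefore $k(\Pi)^{E[3]}$ is the
function field of $E_t/E_t[3]$. This curve is isomorphic to $E_t$ over $k(t)$, by
multiplication by $3$. We conclude that $k(\Pi)^{E[3]} \cong k(\Pi)$.
\end{proof}

\subsection{The reduction}

\begin{prop}\label{remove}
Let $n = md$ with $d \mid 6$ and $\gcd(m,d) = 1$, and put
$\delta = \sum_{p \mid d}(p-1)$, the sum being over primes. For every elliptic curve $E/k$
and all $r, s \geq 1$,
\[ X_{n,r}(E) \times \A^{ms-1+\delta} \sim X_{m,s}(E) \times \A^{nr-1+\delta}. \]
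\end{prop}

\begin{proof}
The group $G = E[n] = E[m] \times \prod_{p \mid d} E[p]$ acts faithfully on each of
\[ Y = \PP(V_m^s) \times \prod_{p \mid d} \PP(V_p^*), \qquad Y' = \PP(V_n^r). \]
By Lemma \ref{primary}, $Y$ carries the class of $\GG_n$, and $Y'$ carries the pullbacks of
the classes of $\GG_m$ and of the $\GG_p$. Apply Lemma \ref{noname} once with base $Y$, and
then once for each factor of $Y$ starting from the base $Y'$. This gives
\[ (Y/G) \times \A^{nr-1} \sim (Y \times Y')/G \sim X_{n,r}(E) \times \A^{ms-1+\delta}. \]
By Lemma \ref{hesse}, $Y/G \sim X_{m,s}(E) \times \A^{\delta}$.
\end{proof}

\section{Curves in $\PP^4$ and skew-symmetric matrices}

This section is devoted to the following result.

\begin{prop}\label{pfaff}
The variety $H_{n,5} \times \A^e$ is rational over $\Q$ for
\[ (n,e) = (5,24),\ (7,14),\ (8,8),\ (9,15). \]
\end{prop}

\noindent
These four varieties have dimensions $49$, $49$, $48$ and $60$. The case $n = 5$ is
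classical; we include it because we need the value of $e$.

\subsection{The resolution}
Let $W$ be the space of linear forms on $\PP^4$ and $S = \Sym W$. Let $C$ be a point of
$H_{n,5}$ over some field $k$. Put
\[ L = \OO_C(1), \quad R = \bigoplus_{j \geq 0} H^0(C,L^j), \quad A = R_1/W, \]
and let $a = \dim A = n-5$ and $c = 3n-10$. Choose a lift of $A$ to $R_1$.

\begin{lemma}\label{resolution}
The $S$-module $R$ has a minimal free resolution beginning
\[ Q^* \otimes S(-3) \xrightarrow{\ \varphi\ } Q \otimes S(-2)
\xrightarrow{(g,\psi)} S \oplus (A \otimes S(-1)) \ra R \ra 0, \]
where $\dim Q = c$ and $\varphi \in \Lambda^2 Q \otimes W$ is skew-symmetric.
\end{lemma}

\begin{proof}
We follow the method of [Buchsbaum-Eisenbud]. The module $R$ has depth and dimension $2$,
so its minimal resolution $F_\bullet$ has length $3$. Since $\omega_C \cong \OO_C$, duality
gives an isomorphism of graded $R$-modules $\Ext^3_S(R,S(-5)) \cong R$. Hence
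$F_i \cong F_{3-i}^{\vee}(-5)$.

As $W \ra R_1$ is injective, the generators of $F_1$, $F_2$, $F_3$ have degrees at least
$2$, $3$, $4$ respectively. By duality, those of $F_0$, $F_1$, $F_2$ have degrees at most
$1$, $2$, $3$. This determines the shape of $F_\bullet$, and counting in degree $2$ gives
$\dim Q = 15 + 5a - 2n = c$.

Lift the multiplication of $R$ to a graded chain map
$F_\bullet \otimes F_\bullet \ra F_\bullet$. Averaging over the interchange of the factors,
we may assume that this product is graded commutative. Let
$\tau \colon F_3 = S(-5) \oplus S(-4)^a \ra S(-5)$ be the projection. The pairings
$\langle x,y \rangle = \tau(xy)$ on $F_i \times F_{3-i}$ define, up to signs, a chain map
from $F_\bullet$ to its dual. On homology it sends $r \in R$ to
$r[\tau] \in \Ext^3_S(R,S(-5))$. The class $[\tau]$ has degree $0$ and is nonzero by
minimality, so it freely generates this $R$-module. Both complexes being minimal
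resolutions, the chain map is an isomorphism.

Use it to identify $F_2$ with $Q^* \otimes S(-3)$. For $y, y' \in F_2$ we have
$yy' \in F_4 = 0$, and differentiating gives
$\langle dy, y' \rangle + \langle dy', y \rangle = 0$. So $\varphi$ is skew-symmetric.
\end{proof}

Let $I_2$ and $B$ be the kernel and cokernel of $\Sym^2 W \ra R_2$. From the degree $2$
part of the resolution we obtain an exact sequence
\begin{equation}\label{psi}
0 \ra I_2 \ra Q \xrightarrow{\ \psi\ } A \otimes W \ra B \ra 0,
\end{equation}
in which the last map is induced by multiplication. Note that
$\dim B - \dim I_2 = 2n-15$.

\begin{lemma}\label{recover}
Suppose that $k$ is algebraically closed. \\
a) The curve $C$ is determined by $\psi$ and the line $k\varphi$. \\
b) Assume that $n = 5$ or that $\dim I_2 \leq 1$. Let $u \in GL(A)$ and $v \in GL(Q)$
satisfy $\psi v = (u \otimes 1)\psi$, and suppose that $v$ preserves the line $k\varphi$.
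Then $u$ and $v$ are multiplication by one and the same scalar.
\end{lemma}

\begin{proof}
Pass to sheaves on $\PP^4$. Since $\OO \ra \OO_C$ is already surjective, the map
$\psi \colon Q \otimes \OO(-2) \ra A \otimes \OO(-1)$ is surjective. If $\EE$ is its kernel,
then $g$ induces an isomorphism of $\EE/\im\varphi$ with the ideal sheaf $\II_C$. The curve
is the locus where this sheaf is not locally free, which proves a).

In b), $v$ acts on $\EE$ and preserves $\im\varphi$. So it acts on $\II_C$, necessarily by
a scalar $\lambda$. The connecting map $A \ra H^1(\EE(1))$ is an isomorphism compatible
with $u$ and $v$. Its composite with $H^1(\EE(1)) \ra H^1(\II_C(1)) = R_1/W$ is, up to sign,
the identity. Hence $u = \lambda$.

It follows that $v - \lambda$ maps $Q$ to $\ker\psi = I_2$, and that the composite
\[ \EE \xrightarrow{\ v-\lambda\ } I_2 \otimes \OO(-2) \ra \II_C \]
is zero. If $n = 5$, then $\EE = Q \otimes \OO(-2)$, and taking sections in degree $2$ gives
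$v = \lambda$. If $\dim I_2 \leq 1$, the second arrow is injective, so $v-\lambda$ kills
$\EE$. It then factors through a map $A \otimes \OO(-1) \ra I_2 \otimes \OO(-2)$, which must
be zero.
\end{proof}

\subsection{The general curve}
We now work over an algebraically closed field. Define a closed cone in $A$ by
\[ Z = \{ x \in A : \text{the map } W \ra B,\ w \mapsto xw, \text{ is not surjective} \}. \]

\begin{lemma}\label{general}
Let $C$ be a general point of $H_{n,5}$. \\
a) If $n = 7$, then $B = 0$ and $\dim I_2 = 1$. \\
b) If $n = 8$ or $n = 9$, then $I_2 = 0$, $\dim B = 2n-15$, and $Z$ has codimension at
least $3$ in $A$.
\end{lemma}

\begin{proof}
The conditions are open. So we may fix an abstract curve $C$ and a line bundle $L$ of
degree $n$, and take $W$ to be a general $5$-dimensional subspace of $V = H^0(L)$.

A nonzero functional $\beta$ on $H^0(L^2)$ defines a symmetric bilinear form
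$(v,v') \mapsto \beta(vv')$ on $V$, which is nonzero because $\Sym^2 V \ra H^0(L^2)$ is
surjective. Write $\rho$ for its rank and $N$ for its kernel. The space $B^*$ consists of
the functionals for which $W$ is totally isotropic. The cone $Z$ is the union of the
subspaces $W^{\perp}/W$ over all nonzero $\beta \in B^*$.

\smallskip
Step 1: We claim that the set $\Sigma_\rho \subset \PP^{2n-1}$ of functionals of rank
$\rho$ satisfies
\[ \dim \Sigma_\rho \leq 2\rho-1 \ \ (\rho \leq n-3), \qquad
\dim \Sigma_{n-2} \leq 2n-4, \qquad \dim \Sigma_{n-1} \leq 2n-2. \]
The last bound holds because a sum of evaluations at $n$ general points has rank $n$.

Suppose that $\dim N \geq 2$. Let $D$ be the base divisor of $N$, and define a vector bundle
$M$ by
\[ 0 \ra M \ra N \otimes \OO_C \ra L(-D) \ra 0. \]
The cokernel of $N \otimes V \ra H^0(L^2(-D))$ is $H^1(M \otimes L)$, which is dual to
$\Hom(L,M^*)$. The bundle $M^*$ is globally generated of degree $n - \deg D$, and it has no
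trivial quotient, since $H^0(M) = 0$.

If $\Hom(L,M^*) \neq 0$, then the quotient of $M^*$ by the saturation of a copy of $L$ is
globally generated of degree at most $-\deg D$. It is therefore trivial, hence zero. So
$\dim N = 2$, $D = 0$ and $M^* \cong L$. In this case the cokernel above is
one-dimensional, and $N$ determines $\beta$ up to a scalar. These functionals form a set of
dimension at most $\dim \Gr(2,V) = 2n-4$.

If $\Hom(L,M^*) = 0$, then $\beta$ kills $H^0(L^2(-D))$. Hence $N = H^0(L(-D))$ and
$\deg D = \rho$. For each such $D$ the possible $\beta$ lie in a $\PP^{\rho-1}$, so these
functionals form a set of dimension at most $2\rho-1$. The claim follows.

\smallskip
Step 2: Fix $\beta$ of rank $\rho$, and consider the totally isotropic $W$ whose image in
$V/N$ has dimension $i$. They exist only if
\begin{equation}\label{range}
5 - n + \rho \leq i \leq \rho/2.
\end{equation}
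Choosing first the image, and then $W$ inside its preimage, we see that they form a set of
dimension at most $i(\rho-i) - \binom{i+1}{2} + 5(n-\rho+i-5)$. So the pairs $([\beta],W)$
of type $(\rho,i)$ form a set whose dimension is at most $\dim \Gr(5,V) + \epsilon$, where
\[ \epsilon = \dim \Sigma_\rho - (5-i)(\rho-i) - \tbinom{i+1}{2}. \]
For general $W$, the points of $\PP(B^*)$ of type $(\rho,i)$ thus form a set of dimension at
most $\epsilon$, which is empty if $\epsilon < 0$.

If $\rho \leq n-3$, then $i \leq 3$. For $i = 0, 1, 2, 3$, Step 1 bounds $\epsilon$ by
\[ -3\rho-1, \qquad 2-2\rho, \qquad 2-\rho, \qquad -1 \]
respectively. Each is negative, as $\rho \geq 2i$. Hence every nonzero $\beta \in B^*$ has
$\rho \geq n-2$. By \eqref{range}, no type remains when $n = 7$, which proves a).

For $n = 8, 9$ the remaining types are as follows; note that $\dim W^{\perp} = n-i$.
\[
\begin{array}{c|c|c|c}
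n & (\rho,i) & \text{upper bound for } \epsilon & \dim W^{\perp}/W \\ \hline
8 & (6,3) & 0 & 0 \\
9 & (8,4) & 2 & 0 \\
9 & (7,3) & 0 & 1
\end{array}
\]
Thus $\dim B \leq 2n-15$, which forces equality and $I_2 = 0$. For $n = 8$ the cone $Z$ is
the origin of the $3$-dimensional space $A$. For $n = 9$ it is contained in a finite union
of lines in the $4$-dimensional space $A$.
\end{proof}

\subsection{Counting skew-symmetric matrices}
In this subsection there is no curve. Let $A$ be any vector space of dimension $a$, let
$\psi \colon Q \hookrightarrow A \otimes W$ be a subspace, and let $B$ be the quotient, of
dimension $b$. Define $Z \subset A$ as before, and put
\[ \Phi(Q) = \{ \varphi \in \Lambda^2 Q \otimes W : \psi\varphi = 0 \}. \]
Here $\psi\varphi \in Q \otimes A \otimes \Sym^2 W$ is the product of two matrices of linear
forms.

\begin{lemma}\label{count}
If $Z$ has codimension at least $3$ in $A$, or is empty, then
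\[ \dim \Phi(Q) = 10\tbinom{a+1}{2} - 10ab + 5\tbinom{b+1}{2}. \]
\end{lemma}

\begin{proof}
Take first $Q = A \otimes W$. Write $\varphi$ as a tensor $\varphi_{\alpha i,\alpha' j,l}$,
with $\alpha, \alpha'$ indexing a basis of $A$ and $i, j, l$ a basis of $W$. It changes sign
on exchanging $(\alpha,i)$ with $(\alpha',j)$. The equation $\psi\varphi = 0$ says that it
is alternating in $j, l$. It is then alternating in $i, l$, hence in $i, j, l$, and hence
symmetric in $\alpha, \alpha'$. The converse is clear, so
$\Phi(A \otimes W) = \Sym^2 A \otimes \Lambda^3 W$.

For arbitrary $Q$, a skew-symmetric tensor lies in $\Lambda^2 Q \otimes W$ if and only if it
is killed by applying $A \otimes W \ra B$ to its first factor. Therefore $\Phi(Q)$ is dual
to the cokernel of the map
\begin{equation}\label{strand}
B^* \otimes \Lambda^2 W^* \otimes A^* \ra \Lambda^3 W^* \otimes \Sym^2 A^*
\end{equation}
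given by multiplication by $B^* \subset W^* \otimes A^*$.

Let $T = \Sym A^*$. Consider the third exterior power of the two-term complex
$B^* \otimes T(-1) \ra W^* \otimes T$, namely
\begin{multline*}
0 \ra \Sym^3 B^* \otimes T(-3) \ra \Sym^2 B^* \otimes W^* \otimes T(-2) \\
\ra B^* \otimes \Lambda^2 W^* \otimes T(-1) \ra \Lambda^3 W^* \otimes T.
\end{multline*}
Away from $Z$ the two-term complex is a locally split injection, so the displayed sequence
is exact there. In particular it is exact at all primes of height at most $2$. As it has
length $3$, it is exact by the acyclicity lemma of [Peskine-Szpiro]. Its degree $2$ part
shows that the kernel of \eqref{strand} is $\Sym^2 B^* \otimes W^*$, and the formula
follows.
\end{proof}

\subsection{The proof of Proposition \ref{pfaff}}
Apply Lemma \ref{resolution} to the generic curve, and spread the resolution out over a
dense open subset $U \subset H_{n,5}$ defined over $\Q$. For $n \neq 5$, shrink $U$ so that
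Lemma \ref{general} holds at all its geometric points. We write $A_C$, $Q_C$, $\psi_C$,
$\varphi_C$ for the data at $C \in U$, and fix a vector space $A$ of dimension $n-5$.

In each case we shall define a notion of \textbf{frame} for $C$, the frames forming a dense
open subset of the projectivization of a vector space of dimension $e+1$. The variety
$\mathcal T$ of framed curves is then birational to $H_{n,5} \times \A^e$. We shall also
define a morphism $f$ from $\mathcal T$ to a rational variety $\mathcal P$.

\smallskip
Case 1: $n = 5$ or $7$. Here $\psi_C$ is surjective. Put
$Q = (A \otimes W) \oplus \Q^{15-2n}$, and let $\psi \colon Q \ra A \otimes W$ be the
projection. A frame is a pair of isomorphisms $A_C \cong A$ and $Q_C \cong Q$ carrying
$\psi_C$ to $\psi$, taken up to a common scalar. The compatible pairs of linear maps form a
vector space of dimension $a^2 + (15-2n)c$. This equals $25$ for $n = 5$ and $15$ for
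$n = 7$.

Let $\mathcal P$ be the projective space of solutions $\varphi \in \Lambda^2 Q \otimes W$
of $\psi\varphi = 0$, and let $f$ send a framed curve to $[\varphi_C]$. For $n = 5$ there is
no condition, and $\mathcal P = \PP^{49}$. For $n = 7$ we have
$\Lambda^2 Q = \Lambda^2(A \otimes W) \oplus (A \otimes W)$. Accordingly the space of
solutions is
\[ (\Sym^2 A \otimes \Lambda^3 W) \oplus (A \otimes \Lambda^2 W), \]
of dimension $30 + 20$. So again $\mathcal P = \PP^{49}$. In both cases
$\dim \mathcal T = 5n + e = 49$.

\smallskip
Case 2: $n = 8$ or $9$. Here $\psi_C$ is injective. A frame is an isomorphism
$A_C \cong A$ up to a scalar, so $e = a^2-1$. A frame makes $Q_C$ into a subspace of
$A \otimes W$ of codimension $b = 2n-15$.

Let $\Omega \subset \Gr(c,A \otimes W)$ be the open set of subspaces for which $Z$ has
codimension at least $3$. By Lemma \ref{general} it contains every $Q_C$. By Lemma
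\ref{count} the spaces $\Phi(Q)$ form a vector bundle on $\Omega$, of rank
\[ 60 - 30 + 5 = 35 \quad (n = 8), \qquad 100 - 120 + 30 = 10 \quad (n = 9). \]
Let $\mathcal P$ be its projectivization, and let $f$ send a framed curve to
$(Q_C,[\varphi_C])$. The variety $\mathcal P$ is rational, of dimension $14 + 34 = 48$ for
$n = 8$ and $51 + 9 = 60$ for $n = 9$. These are the dimensions $40 + 8$ and $45 + 15$ of
$\mathcal T$.

\smallskip
In all cases $f$ is injective on geometric points. Indeed, by Lemma \ref{recover}a) the
image of a framed curve determines the curve, and by Lemma \ref{recover}b) it then
determines the frame. Since $\mathcal T$ and $\mathcal P$ are geometrically integral of the
same dimension, $f$ is birational. \qed

\section{The proof of Theorem \ref{main}}

For $n = 7, 8, 9$, Lemma \ref{proj} gives $H_n \sim H_{n,5} \times \A^{n(n-5)}$. Here
$n(n-5) = 14, 24, 36$ is at least the integer $e$ of Proposition \ref{pfaff}. So $H_n$ is
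rational.

Each remaining degree has the form $n = md$, with $d \mid 6$ and $\gcd(m,d) = 1$, as
follows.
\[
\begin{array}{c|cccccccccc}
n & 6 & 10 & 12 & 14 & 15 & 18 & 21 & 24 & 30 & 42 \\ \hline
m & 3 & 5 & 4 & 7 & 5 & 9 & 7 & 8 & 5 & 7 \\
d & 2 & 2 & 3 & 2 & 3 & 2 & 3 & 3 & 6 & 6
\end{array}
\]
Put $s = \min(m,5)$. Apply Proposition \ref{remove} with $r = 4$ to the generic elliptic
curve $\mathbf E$. By Lemma \ref{fiber}b), we obtain a birational equivalence over $\Q$
\[ H_{n,4} \times \A^{ms+\delta} \sim H_{m,s} \times \A^{4n+\delta}. \]
We have $ms + \delta \leq n(n-4)$. For $n = 6$ this reads $10 \leq 12$, and for $n \geq 10$
it follows from $ms + \delta \leq 5n/2 + 3$. So Lemma \ref{proj} gives
\[ H_n \sim H_{n,4} \times \A^{n(n-4)} \sim H_{m,s} \times \A^{n^2-ms}. \]

If $m = 3$ or $m = 4$, then $H_{m,s}$ is birational to $\PP^9$ or to $\Gr(2,10)$, and we are
done. Otherwise $s = 5$ and $n^2 \geq 100$. By Proposition \ref{pfaff}, the product of
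$H_{m,5}$ with an affine space is rational as soon as it has dimension at least $60$. This
completes the proof. \qed

\medskip\noindent
Proof of Corollary \ref{generic}: a) Send $C \in H_n$ to the pair $(C,D)$, where $D$ is the
divisor cut out by the first coordinate. This is a dominant rational map to $M_{1,n}/S_n$.
A general such pair has no nontrivial automorphism, so there is a universal pair over the
function field of $M_{1,n}/S_n$. Dividing the other coordinates by the first identifies the
generic fiber with an open subset of $H^0(C,\OO(D))^{n-1}$. Hence
$H_n \sim (M_{1,n}/S_n) \times \A^{n(n-1)}$.

b) Let $U$ be a dense open subset of $H_n$ isomorphic to an open subset of $\A^{n^2}$, and
let $\mathcal C$ be the universal curve. Let $J$ be the finite set of values omitted by
$j \colon U \ra \A^1$. A genus one curve $C/k$ of index dividing $n$ has a divisor of degree
$n$, so it gives a point of $H_n(k)$. The geometric $PGL_n$-orbit of this point is the whole
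fiber of $j$, and so meets $U$ if $j(C) \notin J$. As $PGL_n(k)$ is Zariski dense, some
element of it moves $C$ into $U$. \qed

\section{The proof of Theorem \ref{fixed}}

\subsection{Degrees $3$ and $6$}
Take $m = s = r = 1$ and $d = n$ in Proposition \ref{remove}. Since $X_{1,1}(E)$ is a point,
$X_{n,1}(E) \times \A^{\delta}$ is rational, with $\delta \leq 3$.

Projection to the first factor makes an open subset of $\PP(V_n^n)$ into the
$E[n]$-equivariant vector bundle $V_n^{n-1} \otimes \OO(1)$ over $\PP(V_n)$. Descending it
over the free locus, we get
\[ H_n(E) \sim X_{n,n}(E) \sim X_{n,1}(E) \times \A^{n(n-1)}. \]
This proves part a).

\subsection{The Picard group}
For part b) we use the obstruction of [Swan] and Voskresenskii in its geometric form
[CT-Sansuc, Appendix 2.A]: if $Y/k$ is smooth, projective and stably rational, then there
are permutation lattices $P$, $P'$ for the absolute Galois group of $k$ such that
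$\Pic Y_{\overline k} \oplus P \cong P'$.

\begin{lemma}\label{presentation}
Let $G$ be the image of Galois in $\operatorname{Aut} E[n]$. If $H_n(E)$ is stably rational,
there is an exact sequence of $G$-modules
\begin{equation}\label{perm}
0 \ra P_1 \ra P_2 \ra E[n] \ra 0
\end{equation}
in which $P_1$ and $P_2$ are permutation lattices.
\end{lemma}

\begin{proof}
Put $X = H_n(E)$. By Lemma \ref{fiber}a), $PGL_n \ra X$ is an $E[n]$-torsor. Since $PGL_n$
has no nonconstant units, neither does $X_{\overline k}$, and the torsor defines an
injective map of Galois modules $\Hom(E[n],\Gm) \ra \Pic X_{\overline k}$.

On the other hand $X_{\overline k} = SL_n/\Theta$, where $\Theta$ is the preimage of $E[n]$
in $SL_n$. So $\Pic X_{\overline k}$ is the character group of $\Theta$. The commutator
pairing is nondegenerate, so $\Theta$ has commutator subgroup $\mu_n$ and exactly $n^2$
characters. By the Weil pairing, we conclude that $\Pic X_{\overline k} \cong E[n]$.

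Let $Y$ be a smooth projective compactification of $X$, and let $D$ be the permutation
lattice of geometric divisors supported on $Y \setminus X$. Then
\[ 0 \ra D \ra \Pic Y_{\overline k} \ra E[n] \ra 0 \]
is exact. Adding $P$ to the first two terms gives a sequence of the form \eqref{perm} for
the absolute Galois group. Now take invariants under the kernel of the map to $G$. The
sequence stays exact, because $H^1$ of a permutation lattice vanishes, and its first two
terms become permutation lattices for $G$.
\end{proof}

\subsection{The remaining degrees}
Let $n$ and $E$ be as in part b), and put $M = E[n]$. Since $n$ does not divide $6$, there is
a prime $p$ such that either $p^2 \mid n$, or $p \geq 5$ divides $n$ exactly once. Let $p^e$
be the exact power of $p$ dividing $n$. The group $G$ contains $SL_2(\Z/p^e\Z)$, acting
trivially on the prime-to-$p$ part of $M$. We suppose that \eqref{perm} exists and derive a
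contradiction. Note that the Tate cohomology of a $p$-group with coefficients in $M$ sees
only the $p$-primary part $(\Z/p^e\Z)^2$.

\smallskip
Case 1: $e = 1$ and $p \geq 5$. Let $U \subset SL_2(\F_p)$ be the upper unipotent subgroup
and $T$ the diagonal subgroup, which acts on $\F_p^2$ with characters $\chi$ and
$\chi^{-1}$. For a permutation lattice $\Z[I]$ we have
\[ \hat H^{\pm 1}(U,\Z[I]) = 0, \qquad \hat H^0(U,\Z[I]) = \F_p[I^U]. \]
The norm element of $U$ kills $\F_p^2$. So $\hat H^0(U,M)$ is the line of invariants, with
character $\chi$, and $\hat H^{-1}(U,M)$ is the line of coinvariants, with character
$\chi^{-1}$. Thus \eqref{perm} gives an exact sequence of semisimple $\F_p[T]$-modules
\[ 0 \ra \chi^{-1} \ra \hat H^0(U,P_1) \ra \hat H^0(U,P_2) \ra \chi \ra 0. \]
The middle terms are permutation representations. Being self-dual, each contains $\chi$ and
$\chi^{-1}$ equally often. This forces $\chi = \chi^{-1}$, whereas $\chi$ has order
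$p-1 \geq 4$.

\smallskip
Case 2: $e \geq 2$. Call a cohomology class of a subgroup $G' \subset G$ \emph{locally
trivial} if it vanishes on every cyclic subgroup. By Shapiro's lemma,
$H^2(G',\Z[G'/G'']) = \Hom(G'',\Q/\Z)$, so $H^2(G',P_1)$ has no nonzero locally trivial
class. By \eqref{perm}, $H^1(G',M)$ injects into $H^2(G',P_1)$. It therefore suffices to
find a nonzero locally trivial class in some $H^1(G',M)$. Classes of this kind go back to
[Dvornicich-Zannier].

For a subspace $\mathfrak h$ of the traceless $2 \times 2$ matrices over $\F_p$, let
\[ G' = \{ 1 + p^{e-1}X : X \in \mathfrak h \} \subset SL_2(\Z/p^e\Z). \]
Every linear map $f \colon \mathfrak h \ra \F_p^2$ defines a cocycle
$1 + p^{e-1}X \mapsto p^{e-1}f(X)$. It is locally trivial if $f(X) \in \im X$ for all $X$.
It is a coboundary only if $f(X) = Xv$ for some fixed $v \in \F_p^2$. So it is enough to
find more than $p^2$ maps $f$ of the first kind.

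If $p$ is odd, let $\mathfrak h$ be a plane on which the determinant is anisotropic. All its
nonzero elements are invertible, so all $p^4$ linear maps qualify.

If $p = 2$, let $\mathfrak h$ be the whole space. Its nonzero singular elements are
\[ \begin{pmatrix} 0&1\\0&0 \end{pmatrix}, \quad
\begin{pmatrix} 0&0\\1&0 \end{pmatrix}, \quad
\begin{pmatrix} 1&1\\1&1 \end{pmatrix}. \]
They have rank one and form a basis, so $8$ linear maps qualify. This completes the proof.
\qed

\section{Final remarks}

\noindent
I. The method of Section 4 stops at degree $9$. For $n = 10$, the Grassmannian
$\Gr(20,A \otimes W)$ has dimension $100$, while framed curves depend on only $74$
parameters. So the subspaces coming from curves are special. In degree $10$ the
factorization $10 = 2 \cdot 5$ gets around this. In degree $11$ one would have to understand
the special locus itself. By Proposition \ref{remove}, stable rationality in degree $11$ is
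equivalent to stable rationality in each of the degrees $22$, $33$ and $66$.

\medskip\noindent
II. Taking $m = 1$ and comparing with Theorem \ref{fixed}b), one sees that Proposition
\ref{remove} fails, even stably, for every $d$ not dividing $6$. So the same argument does
not combine degrees $4$ and $5$, and the case $n = 20$ remains open. I know of no degree in
which $H_n$ fails to be stably rational.

\end{document}
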